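\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\rk}{rank}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bk}{\mathbf k}
\newcommand{\mm}{\mathfrak m}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Lefschetz Maps over the Integers and Plane Partitions]{Monomial Complete Intersections, Lefschetz Maps over the Integers and Plane Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a product formula for the greatest common divisor of the maximal minors of multiplication by $x_1+\dots+x_n$ on $\ZZ[x_1,\dots,x_n]/(x_1^{a_1},\dots,x_n^{a_n})$. It holds for every $n$, all exponents and every degree. For square matrices in three variables it is the number of plane partitions in a box, as found by Li and Zanello. In general its prime divisors give back the recent classification of the monomial complete intersections with the Weak Lefschetz Property (WLP), and the formula supplies the exact power of each prime. In three variables we deduce the whole Smith normal form. This answers Kuperberg's question on the cokernel of a Carlitz matrix.
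\end{abstract}

\maketitle

\section{Introduction}

Let $\ba=(a_1,\dots,a_n)$ be a sequence of positive integers, and let
$$A=\bigoplus_{d=0}^e A_d=\ZZ[x_1,\dots,x_n]/(x_1^{a_1},\dots,x_n^{a_n})$$
be the corresponding {\em monomial complete intersection}, with its standard grading. The integer $e=\sum(a_i-1)$ is the {\em socle degree}. Over a field $K$, the algebra $A\otimes K$ has the {\em Weak Lefschetz Property} (WLP) if multiplication by some linear form has maximal rank in each degree. It is enough to test $L=x_1+\dots+x_n$ (see \cite{MMN,LN}), and by a theorem of Stanley \cite{St} the test always succeeds in characteristic zero.

For $1\le d\le e$, let $N_d(\ba)$ be the greatest common divisor of the maximal minors of $\times L:A_{d-1}\to A_d$. This positive integer is the order of the torsion subgroup of $(A/LA)_d$. The map drops rank in characteristic $p$ exactly when $p\mid N_d(\ba)$.

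Li and Zanello (\cite{LZ}, Theorem 3.2) studied the middle degree for $n=3$. When $\ba=(a+b,a+c,b+c)$ the matrix is square, and they showed that its determinant is, up to sign, the number $M(a,b,c)$ of plane partitions in an $a\times b\times c$ box. When the matrix is not square, they described the bad primes as the common prime divisors of a list of minors. After work of several authors (see \cite{BK,Co,KV,LN}), the WLP in characteristic $p$ has recently been classified for all $n$ and $\ba$ by Kyomuhangi, Marangone, Raicu and Reed \cite{KMRR2} and by LaClair \cite{La}. The ranks in characteristic $p$ can also be computed recursively \cite{KMRR1}.

These results identify the primes dividing $N_d(\ba)$, but not their exponents. The integer itself was known for square matrices, by a determinant evaluation of Proctor \cite{Pr} (see also \cite{Liu}), and for $\ba=(2,\dots,2)$, by Wilson's diagonal form of inclusion matrices \cite{Wi}. For $n=3$, Chen, Guo, Jin and Liu \cite{CGJL} related the Smith normal forms in different degrees to one another, and left their values open.

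Our main result, Theorem \ref{main}, computes $N_d(\ba)$ in all cases:
$$N_d(\ba)=\prod_{p\text{ prime}}\ \prod_{k\ge1}p^{\,\varepsilon_{p^k}(\ba,\,|2d-1-e|)}.$$
The exponents, defined in \eqref{eps}, are explicit weighted sums of Clebsch--Gordan multiplicities, with no signs and no recursion. Asking only whether they vanish gives back the classification of the WLP.

For the proof we let the variables $q$-commute. The cokernel becomes a module over a two-dimensional regular local ring, supported on the curves where $q$ is a root of unity of order $p^k$. We compute its length along each curve. We then show that the common point of these curves is not an embedded point, so that the lengths simply add up at $q=1$.

The formula also gives new information on plane partitions. Kuperberg asked for the cokernel of the Carlitz matrix, an abelian group of order $M(a,b,c)$ (see \cite{Ku,Propp}). In the last section we determine this group and, more generally, the Smith normal form of $\times L$ in every degree for $n=3$. For $n\ge4$ we obtain the order of the torsion subgroup, but not its decomposition into cyclic groups.

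\section{Preliminary results}

Fix a prime $p$. Unless we say otherwise, $\ell$ denotes a power $p^k$ with $k\ge1$. Let $\Lambda=\ZZ_p[[v-1]]$, with maximal ideal $\mm$, and put $q=v^2$. Write $[j]_z=(z^j-z^{-j})/(z-z^{-1})$ and $[j]=[j]_v$. The cyclotomic polynomial $\varphi_\ell=\Phi_\ell(q)$ is a prime element of $\Lambda$, and for $j\ge1$ the element $[j]$ is a unit times $\prod_{\ell\mid j}\varphi_\ell$. Let $\Lambda_\ell$ be the completed localization of $\Lambda$ at $(\varphi_\ell)$. In this discrete valuation ring, $[j]$ has valuation $1$ if $\ell\mid j$, and $0$ otherwise.

Let $R$ be a $\Lambda$-algebra that is a complete noetherian local ring, possibly a field. The words ``at $v=1$'' refer to $R=\Lambda/(v-1)=\ZZ_p$. A {\em lattice} over $R$ is a finite free module $X=\bigoplus_{w\in\ZZ}X_w$, graded by {\em weight}, with a linear operator $T$ that raises weights by $2$. Morphisms preserve weights and commute with $T$. Since $R$ is complete, the Krull--Schmidt theorem holds for lattices. We write $X+Y$ for the direct sum, and $XY$ for $X\otimes_RY$ with
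$$T(x\otimes y)=Tx\otimes y+v^{w}x\otimes Ty\qquad(x\in X_w).$$

Let $\delta_a=R[x]/(x^a)$, where $T$ is multiplication by $x$ and $x^i$ has weight $2i-a+1$. We call $\delta_\ba=\delta_{a_1}\cdots\delta_{a_n}$ a {\em product}. After rescaling its basis by powers of $v$, it is the algebra with generators $x_1,\dots,x_n$ and relations
$$x_i^{a_i}=0,\qquad x_jx_i=qx_ix_j\quad(i<j),$$
and $T$ is left multiplication by $x_1+\dots+x_n$. Degree $d$ corresponds to weight $2d-e$. At $v=1$ we get $A\otimes\ZZ_p$, with $T=\times L$.

Setting $Fx^i=[i][a-i]x^{i-1}$ makes $\delta_a$ a form of the simple $a$-dimensional $U_v(\mathfrak{sl}_2)$-module, with raising operator $T$ and lowering operator $F$. Thus $F$ acts on all products. We also use the lattice $\nabla_a$ with basis $y_0,\dots,y_{a-1}$, where $y_i$ has weight $a-1-2i$ and $Ty_i=[i]y_{i-1}$. Our first lemma collects standard facts.

\begin{lemma}\label{standard} Over $\Lambda$ the following hold.
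\begin{enumerate}
\item There is an isomorphism $\delta_a\delta_b\cong\delta_b\delta_a$ that reduces modulo $\mm$ to the exchange of the factors.
\item $\delta_a$ is a direct summand of $\delta_a^3$.
\item A tensor product of lattices $\nabla_a$ has a filtration with quotients of the form $\nabla_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The braiding of $U_v(\mathfrak{sl}_2)$-modules (\cite{Ja}, Chapter 3) is composed of the exchange map, a diagonal map whose entries are powers of $v$, and the unipotent operator
$$\sum_{k\ge0}(-1)^kv^{-k(k-1)/2}(v-v^{-1})^k\,\frac{F^k}{[k]!}\otimes T^k.$$
It suffices to note that $F^k/[k]!$ preserves each $\delta_a$.

(2) The dual of a lattice carries the transpose of $T$, up to sign and powers of $v$. So $\delta_a^*\cong\delta_a$. Coevaluation followed by evaluation, $X\to XX^*X\to X$, is the identity.

(3) Use induction and the exact sequence $0\to\nabla_{a-1}\nabla_{b-1}\to\nabla_a\nabla_b\to\nabla_{a+b-1}\to0$. Its maps send $y_i\otimes y_j$ to $v^{j-i}y_{i+1}\otimes y_j-v^{1-a}y_i\otimes y_{j+1}$ and to $v^{j(a-1-i)}y_{i+j}$, respectively.
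\end{proof}

For a lattice $X$, define
$$G(X,u)=X_{u+1}/TX_{u-1}\qquad(u\ge0).$$
For $u\ge1$, let $H(X,u)$ be the image of $\ker(T:X_u\to X_{u+2})$ in $G(X,u-1)$.

\begin{lemma}\label{sequence}
We have $G(\delta_aX,u)\cong X_{u+a}/T^aX_{u-a}$. For $u\ge1$ there is an exact sequence
$$0\to H(X,u)\to G(X,u-1)\to G(\delta_2X,u)\to G(X,u+1)\to0.$$
\end{lemma}

\begin{proof}
Modulo the image of $T$, the element $x^{i+1}\otimes y$ is a unit times $x^i\otimes Ty$. Eliminating $x$ leaves $X/T^aX$. In the sequence, the map to $G(\delta_2X,u)=X_{u+2}/T^2X_{u-2}$ is induced by $T$, and the next map is the projection.
\end{proof}

In particular, $\delta_a\delta_b/T\delta_a\delta_b$ is free with basis $x_1^i$, $0\le i<\min(a,b)$. Next, put
$$M_v(a,b,c)=\prod_{i=1}^a\prod_{j=1}^b\frac{[c+i+j-1]}{[i+j-1]}.$$
By MacMahon's theorem this is, up to a power of $v$, the generating function in $q$ of the plane partitions in an $a\times b\times c$ box (\cite{Mac}, I.5). Hence it is a Laurent polynomial, symmetric in $a,b,c$. We note that
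\begin{equation}\label{unit}
M_v(a,b,c)\text{ is a unit of $\Lambda_\ell$ if $\ell$ divides one of }a,\ b,\ c,\ a+b+c.
\end{equation}
This is clear if $\ell\mid c$. If $\ell\mid a+b+c$, replace $(i,j)$ by $(a+1-i,b+1-j)$ in the numerator.

\begin{lemma}\label{det}
For $0\le i<\min(a,b)$, the map $T^{a+b-2-2i}$ from degree $i$ to degree $a+b-2-i$ of $\delta_a\delta_b$ has determinant
$$\Delta_i=M_v(i+1,\,a-1-i,\,b-1-i),$$
up to sign and a power of $v$. Let $Y$ be a direct summand of $\delta_a\delta_b$ with $\rk Y_w=\rk Y_{-w}$ for all $w$, and let $I$ be the set of degrees in which $Y/TY\ne0$. If $\Delta_i$ is a unit for all $i\in I$, then $Y\cong\sum_{i\in I}\delta_{a+b-1-2i}$.
\end{lemma}

\begin{proof}
Let $c=a+b-2-2i$, and index monomials by their exponent of $x_1$. By the $q$-binomial theorem, after rescaling rows and columns by powers of $v$, the $(k',k)$ entry of $T^c$ is the elementary symmetric function $e_{k'-k}(1,q,\dots,q^{c-1})$. Here $0\le k\le i$ and $a-1-i\le k'\le a-1$. By the dual Jacobi--Trudi identity, the determinant is the Schur function of the rectangle with $a-1-i$ rows and $i+1$ columns, evaluated at $1,q,\dots,q^{c-1}$. This is $\Delta_i$ up to a power of $v$ (\cite{Mac}, I.3 and I.5).

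Now let $-w$ be the lowest weight of $Y$. Then $w$ is its highest weight, and $T^w:Y_{-w}\to Y_w$ is bijective by hypothesis. Choose $y\in Y_{-w}$ and a linear form $\lambda$ on $Y_w$ with $\lambda(T^wy)=1$. The morphism $\delta_{w+1}\to Y$, $1\mapsto y$, has the left inverse sending $y'\in Y_{w-2j}$ to $\lambda(T^jy')x^{w-j}$. The complement satisfies the same hypotheses, and we conclude by induction.
\end{proof}

\begin{corollary}\label{rules}
\begin{enumerate}
\item If $[a]$ is a unit, then $\delta_2\delta_a\cong\delta_{a+1}+\delta_{a-1}$.
\item If all $[j]$, $j\ge1$, are units, then every product is a sum of lattices $\delta_c$. In particular $G(\delta_\ba,u)=0$.
\item Let $R=\Lambda_\ell$, or let $R=\Lambda$ and $\ell=p$. For $k\ge0$ and $0\le r\le\ell$,
$$\delta_\ell\delta_{k\ell+r}\cong\delta_r\delta_{(k+1)\ell}+\delta_{\ell-r}\delta_{k\ell}.$$
\end{enumerate}
\end{corollary}

\begin{proof}
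For (1), apply Lemma \ref{det} to $Y=\delta_2\delta_a$, where $\Delta_0=[a]$ and $\Delta_1=1$. In (2), part (1) shows that every product is a summand of a power of $\delta_2$, and that these powers are sums of lattices $\delta_c$. For (3), work in the split Grothendieck ring. By (1), for $0\le r\le\ell$ the class $\delta_r$ is the polynomial in $\delta_2$ that expresses $[r]_z$ in terms of $[2]_z$, and $\delta_{k\ell+r}=\delta_r\delta_{k\ell+1}-\delta_{r-1}\delta_{k\ell}$ if $r\ge1$. Now use $[r]_z[\ell-1]_z-[\ell]_z[r-1]_z=[\ell-r]_z$.
\end{proof}

There are no nonzero morphisms $\delta_c\to\delta_{c'}$ for $c\ne c'$. So over the fraction field of $\Lambda$ or of $\Lambda_\ell$, a summand of a product has well-defined {\em isotypic components}, which depend only on $T$ and the weights. Also, its ranks are symmetric, as Lemma \ref{det} requires.

\begin{lemma}\label{casimir} Over $\Lambda$ the following hold.
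\begin{enumerate}
\item There are morphisms $\pi:\delta_a\delta_b\to\delta_{a-1}\delta_{b-1}$ and $\iota:\delta_{a-1}\delta_{b-1}\to\delta_a\delta_b$ such that $\iota\pi$ acts in degree $i$ of $\delta_a\delta_b/T\delta_a\delta_b$ as $v^{a-b-1}[i][a+b-1-i]$.
\item On a product $X$ of socle degree $e$, let $\Omega$ be the operator equal to $[d][e+1-d]-TF$ in degree $d$. Then $\Omega$ acts on the isotypic component of $\delta_{e+1-2i}$ as $[i][e+1-i]$. Modulo $\mm$, it agrees with an endomorphism of $X$ that factors through a sum of products of socle degree $e-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) With $(j)=(q^j-1)/(q-1)$ for $j\in\ZZ$, set
\begin{align*}
\pi(x_1^ix_2^j)&=q^{-j}(i)\,x_1^{i-1}x_2^j-q^{1-j}(j)\,x_1^ix_2^{j-1},\\
\iota(x_1^ix_2^j)&=-(j-b+1)\,x_1^{i+1}x_2^j-q^i(a-1-i)\,x_1^ix_2^{j+1}.
\end{align*}
These maps respect the relations and the weights. Substituting $T(x_1^ix_2^j)=x_1^{i+1}x_2^j+q^ix_1^ix_2^{j+1}$ shows that they commute with $T$. Modulo the image of $T$ we have $x_1^{i-1}x_2\equiv-q^{1-i}x_1^i$, and so $\iota\pi(x_1^i)\equiv q^{1-b}(i)(a+b-1-i)\,x_1^i$, as claimed.

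(2) On the component in question, $TF$ acts in degree $d$ as $[d-i][e+1-i-d]$. This gives the eigenvalue. In particular $\Omega$ commutes with $T$ and $F$, and for two factors $\iota\pi=v^{a-b-1}\Omega$.

At $v=1$, let $T_i,F_i,d_i$ be the two operators and the degree on the $i$th factor. Since $T_iF_i=d_i(a_i-d_i)$, we have
$$\Omega=\sum_{i\ne k}\bigl(d_i(a_k-1-d_k)-T_iF_k\bigr)=\sum_{i<k}\Omega_{ik},$$
where $\Omega_{ik}$ is the operator $\Omega$ of the factors $i$ and $k$. To lift $\Omega_{ik}$ modulo $\mm$, make these factors adjacent by Lemma \ref{standard}(1), apply $\iota\pi$, and move them back.
\end{proof}

\begin{lemma}\label{two}
Work over $\Lambda_\ell$, and let $a\equiv1\pmod\ell$. Let $I$ be the set of those $i$, $0\le i<\min(a,b)$, that are congruent to $0$ or $b$ modulo $\ell$. Then
$$\delta_a\delta_b\cong Z+\sum_{i\in I}\delta_{a+b-1-2i},$$
where $Z$ is a direct summand of $\delta_{a-1}\delta_{b-1}$. If moreover $\ell\mid b$, then $\delta_a\delta_b\cong\delta_{a+b-1}+\delta_{a-1}\delta_{b-1}$.
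\end{lemma}

\begin{proof}
By Fitting's lemma, $\delta_a\delta_b=Y+Z$, where $\iota\pi$ is invertible on $Z$ and nilpotent modulo $\varphi_\ell$ on $Y$. Thus $\delta_{a-1}\delta_{b-1}\cong Y'+Z$ for some $Y'$. By Lemma \ref{casimir}(1), $Y/TY$ is nonzero exactly in the degrees $i\in I$. For these, $\ell$ divides $a-1-i$ or $a+b-1-i$. So \eqref{unit} and Lemma \ref{det} give $Y\cong\sum_{i\in I}\delta_{a+b-1-2i}$.

Similarly, $Y'/TY'$ is nonzero exactly in the degrees $i-1$ with $0\ne i\in I$. The corresponding determinants are $M_v(i,a-1-i,b-1-i)$. If $\ell\mid b$, they are units because $\ell\mid i$. Hence $Y\cong\delta_{a+b-1}+Y'$.
\end{proof}

\begin{remark}
Our lattices form a $q$-deformed integral version of the representation ring of Green \cite{Gr} and Han--Monsky \cite{HM}, whose graded form in characteristic $p$ is used in \cite{KMRR1,La}. The role of $\delta_{\ell+1}-\delta_{\ell-1}$ below comes from that theory. Lemma \ref{casimir} is a version of the Capelli identity for the Casimir operator. The idea of studying cokernels through a $q$-deformation appears, for three variables, in \cite{Ku}.
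\end{remark}

\section{Monomial complete intersections in any number of variables}

The ring $\mathcal P=\ZZ[z+z^{-1},t+t^{-1}]$ has the basis $[j]_z[b]_t$, where $j,b\ge1$. Let $\langle f\rangle_{j,b}$ be the coordinates of $f$ in this basis. Equivalently, $\langle f\rangle_{j,b}$ is the coefficient of $z^jt^b$ in $(z-z^{-1})(t-t^{-1})f$. For any integer $\ell\ge1$, and $a=k\ell+r$ with $0\le r<\ell$, define
$$D^\ell_a=[r]_z[k+1]_t+[\ell-r]_z[k]_t,\qquad D^\ell_\ba=\prod_{i=1}^nD^\ell_{a_i}.$$
For $f\in\mathcal P$ and $u\ge0$, define
\begin{equation}\label{eps}
\varepsilon_\ell(f,u)=\sum_{b\ge1}\sum_{i\ge0}b\,\langle f\rangle_{u+\ell(b+1+2i),\,b},\qquad \varepsilon_\ell(\ba,u)=\varepsilon_\ell(D^\ell_\ba,u).
\end{equation}
All coordinates of $D^\ell_\ba$ are nonnegative, by the Clebsch--Gordan rule $[a]_z[b]_z=\sum_{0\le i<\min(a,b)}[a+b-1-2i]_z$. Note that $D^\ell_a=[a]_z$ for $a\le\ell$, and that $\varepsilon_\ell(\ba,u)=0$ when $u+2\ell>e+1$. From $[r]_z=z[r-1]_z+z^{1-r}$ we get
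\begin{equation}\label{shift}
\varepsilon_\ell([r]_zf,u)=\varepsilon_\ell([r-1]_zf,u-1)+\varepsilon_\ell(f,u+r-1)\qquad(r,u\ge1).
\end{equation}

We first treat one prime power $\ell=p^k$ at a time.

\begin{proposition}\label{level}
Over $\Lambda_\ell$, the module $G(\delta_\ba,u)$ has length $\varepsilon_\ell(\ba,u)$ for all $u\ge0$, and $H(\delta_\ba,u)=0$ for all $u\ge1$.
\end{proposition}

\begin{proof}
The length is finite by Corollary \ref{rules}(2).

{\em Step 1: the length formula holds for $\delta_{b\ell}\delta_2^m$.} As in \cite{Wi}, we use divided powers. The operator $T^{b\ell}/[b\ell]!$ preserves $X=\delta_2^m$, and $X$ is filtered by lattices $\nabla_j$. On $\nabla_j$ it sends $y_{i+b\ell}$ to a unit times $y_i$, since any $b\ell$ consecutive integers include exactly $b$ multiples of $\ell$. If $\nabla_j$ has the weight $u+b\ell$, then it has the weight $u-b\ell$. Hence the operator maps $X_{u-b\ell}$ onto $X_{u+b\ell}$. By Lemma \ref{sequence}, the length is $b\cdot\rk X_{u+b\ell}$. On the other hand,
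$$\bigl\langle[\ell]_z[2]_z^m[b]_t\bigr\rangle_{j,b}=\rk X_{j-\ell}-\rk X_{j+\ell},$$
so the sum \eqref{eps} telescopes to the same number.

{\em Step 2: the proposition holds for $\delta_\ell\delta_\ba$.} The classes $\delta_a$ generate a commutative subring of the split Grothendieck ring. Let $\psi$ be the homomorphism from $\mathcal P$ to this subring with $\psi([2]_z)=\delta_2$ and $\psi([2]_t)=\delta_{\ell+1}-\delta_{\ell-1}$. For $k\ge1$, Lemma \ref{two} and Corollary \ref{rules}(3) give
$$\delta_{\ell+1}\delta_{k\ell}=\delta_{(k+1)\ell}+\delta_\ell\delta_{k\ell-1}=\delta_{(k+1)\ell}+\delta_{\ell-1}\delta_{k\ell}+\delta_{(k-1)\ell}.$$
By induction, $\delta_{k\ell}=\delta_\ell\psi([k]_t)$. Corollary \ref{rules}(3) now reads $\delta_\ell\delta_a=\delta_\ell\psi(D^\ell_a)$, and therefore $\delta_\ell\delta_\ba=\delta_\ell\psi(D^\ell_\ba)$. Expanding $D^\ell_\ba$ in the basis $[2]_z^m[b]_t$ reduces the length formula to Step 1. The formula also holds for $\delta_2\delta_\ell\delta_\ba$. Comparing Lemma \ref{sequence} with \eqref{shift} for $r=2$, we get $H(\delta_\ell\delta_\ba,u)=0$.

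{\em Step 3: $H$ vanishes on all products.} Let $\mathcal C$ be the class of direct summands of sums of lattices of the forms $\delta_c$ and $\delta_\ell\delta_{\mathbf b}$. By Step 2, $H$ vanishes on $\mathcal C$. Since $\delta_{k\ell}$ is a summand of $\delta_\ell\delta_{(k-1)\ell+1}$, every product with a factor $\delta_{k\ell}$ is in $\mathcal C$. So $\mathcal C$ is stable under multiplication by $\delta_2$, by Corollary \ref{rules}(1), and by $\delta_{k\ell+1}$, by Lemma \ref{two}. For $1\le r\le\ell$, the lattice $\delta_{k\ell+r}$ is a summand of $\delta_2^{r-1}\delta_{k\ell+1}$. Hence $\mathcal C$ contains all products.

{\em Step 4.} For a product $X$, let $\eta(X,u)$ be the length of $G(X,u)$ minus its claimed value. Step 3 and \eqref{shift} give $\eta(\delta_2X,u)=\eta(X,u-1)+\eta(X,u+1)$ for $u\ge1$. Suppose that $\eta(X,u)\ne0$, with $u$ maximal. As $\delta_\ell$ is a monic polynomial of degree $\ell-1$ in $\delta_2$, we obtain $\eta(\delta_\ell X,u+\ell-1)=\eta(X,u)\ne0$. This contradicts Step 2.
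\end{proof}

We now return to $\Lambda$. Call a lattice $X$ {\em good} if none of the modules $G(X,u)$, $u\ge0$, has a nonzero submodule of finite length. Sums and direct summands of good lattices are good. For a summand of a product, the condition at $u=0$ is automatic, because $G(X,0)$ is the cokernel of an injective map of free modules. Put
$$\Theta(\ba,u)=\prod_{\ell=p,p^2,\dots}\varphi_\ell^{\,\varepsilon_\ell(\ba,u)}.$$

\begin{lemma}\label{good} Let $X=\delta_\ba$.
\begin{enumerate}
\item $\Theta(\ba,u)$ divides the maximal minors of any presentation matrix of $G(X,u)$. If for each $u$ one such minor is a unit times $\Theta(\ba,u)$, then $X$ is good.
\item If $X$ is good, then at $v=1$ the group $G(X,u)$ has order $p^{\sum_\ell\varepsilon_\ell(\ba,u)}$.
\item If $X$ is good, then so is $\delta_2X$, and at $v=1$ we have $H(X,u)=0$ for all $u\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
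By Corollary \ref{rules}(2) and Proposition \ref{level}, $G(X,u)$ is a torsion module whose length at each prime of height one is the order of $\Theta(\ba,u)$ at that prime. Since $\Lambda$ is factorial, this gives the divisibility in (1). If one maximal minor divides all the others, then by Cramer's rule its columns generate all the relations. So $G(X,u)$ has projective dimension at most one, and has no nonzero submodule of finite length.

Conversely, if $X$ is good, the Auslander--Buchsbaum formula shows that $G(X,u)$ is the cokernel of a square matrix. Its determinant must be a unit times $\Theta(\ba,u)$. Since $\Phi_\ell(1)=p$, we get (2).

The submodule $H(X,u)$ of $G(X,u-1)$ vanishes at all primes of height one, so it has finite length. If $X$ is good it is zero, and then $\delta_2X$ is good by Lemma \ref{sequence}. Finally, apply Lemma \ref{sequence} at $v=1$ and compare orders, using (2) and \eqref{shift}.
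\end{proof}

The next proposition passes from a sequence $\bk$ to $p\bk$. It rests on the quantum Frobenius identity $T^p\equiv\sum x_i^p\pmod{\varphi_p}$. From now on we write $\varphi=\varphi_p$ and $\mathcal O=\Lambda/(\varphi)$. This is a complete discrete valuation ring containing $\ZZ_p$, and we give $p$ the valuation $1$.

\begin{proposition}\label{frobenius}
If $\delta_\bk=\delta_{k_1}\cdots\delta_{k_n}$ is good, then so is $\delta_p\delta_{pk_1}\cdots\delta_{pk_n}$.
\end{proposition}

\begin{proof}
Let $X=\delta_{pk_1}\cdots\delta_{pk_n}$ and $\ba=(p,pk_1,\dots,pk_n)$, and fix $u\ge0$. By Lemmas \ref{sequence} and \ref{good}(1), it suffices to find a maximal minor of $T^p:X_{u-p}\to X_{u+p}$ that is a unit times $\Theta(\ba,u)$.

{\em Step 1: rescaling.} Let $S=\delta_p^n$, and let $B$ be the lattice $\delta_\bk$ at $v=1$, whose operator we call $L$. Write the monomials of $X$ as $x^{\rho+p\kappa}$, with $0\le\rho_i<p$. This identifies the module $X$ with $S\otimes_{\ZZ_p}B$, and $S_w\otimes B_{w'}$ has weight $w+pw'$. Let $X^\flat$ be the $\Lambda$-span of the elements $\varphi^{-|\kappa|}x^{\rho+p\kappa}$, where $|\kappa|=\sum\kappa_i$. Using this basis, identify $X^\flat/\varphi X^\flat$ with $(S/\varphi S)\otimes B$. The operators $x_i$ and $x_i^p/\varphi$ preserve $X^\flat$, and modulo $\varphi$ they act as $x_i\otimes1$ and $1\otimes x_i$.

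By the $q$-multinomial theorem, $T^p=\sum x_i^p+\varphi W$, where $W$ is a polynomial in the $x_i$ over $\Lambda$. Thus $T'=T^p/\varphi$ preserves $X^\flat$, and
$$T'\equiv W\otimes1+1\otimes L\pmod\varphi.$$

On $S$ we have $W=T^p/\varphi$. Since $\delta_p\cong\nabla_p$, the lattice $S$ is filtered by lattices $\nabla_j$. On $\nabla_j/\varphi\nabla_j$, the operator $W$ sends $y_i$ to a unit times $\lfloor i/p\rfloor y_{i-p}$. Group the $y_i$ by the residue of $i$ modulo $p$, and rescale them by units. We get a homogeneous basis of $S$, divided into {\em strings} $\sigma=(g_0,\dots,g_{r_\sigma-1})$, in which $W$ is block triangular modulo $\varphi$, with diagonal blocks $Wg_i=i\,g_{i-1}$. The weight of $g_i$ is $c_\sigma+p(r_\sigma-1-2i)$ for some integer $c_\sigma$. Each end of a string is at most $p-1$ steps from the corresponding end of $\nabla_j$, so $|c_\sigma|<p$.

Only the strings with $c_\sigma\equiv u\pmod p$ contribute to $X_{u\pm p}$. For these, $u_\sigma=(u-c_\sigma)/p$ is a nonnegative integer. For $\ell=1,p,p^2,\dots$ we have
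$$(z-z^{-1})D^{p\ell}_\ba=(z^p-z^{-p})\,[p]_z^n\,D^\ell_\bk(z^p,t),\qquad [p]_z^n=\sum_\sigma z^{c_\sigma}[r_\sigma]_{z^p}.$$
Extracting coefficients gives
\begin{equation}\label{rec}
\varepsilon_{p\ell}(\ba,u)=\sum_{c_\sigma\equiv u}\varepsilon_\ell\bigl([r_\sigma]_zD^\ell_\bk,u_\sigma\bigr)\qquad(\ell=1,p,p^2,\dots).
\end{equation}

{\em Step 2: choice of the minor.} Fix a contributing string. Put $r=r_\sigma$, $s=\max(r-u_\sigma,0)$ and $w_i=u_\sigma-r+1+2i$. Modulo $\varphi$, its diagonal block of $T'$ is
$$\bigoplus_{i<r}g_i\otimes B_{w_i-1}\to\bigoplus_{i<r}g_i\otimes B_{w_i+1},\qquad g_i\otimes y\mapsto g_i\otimes Ly+i\,g_{i-1}\otimes y.$$
This is again block triangular, with one block for all $i<s$ together and one block for each $i\ge s$.

The first block is the square matrix of $T:(\nabla_sB)_{-1}\to(\nabla_sB)_1$ at $v=1$, and we select all of its columns. Its determinant has valuation $\sum_{\ell\ge p}\varepsilon_\ell([s]_zD^\ell_\bk,0)$. Indeed, by Lemma \ref{good} this statement is true with $\delta_2^m$ and $[2]_z^m$ in place of $\nabla_s$ and $[s]_z$. Determinants multiply along the filtration of $\delta_2^{s-1}$, in which $\nabla_s$ occurs once and all other quotients are smaller. So the statement follows by induction on $s$.

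For $i\ge s$ we have $w_i\ge1$, and the block is $L:B_{w_i-1}\to B_{w_i+1}$. By Lemma \ref{good}(2), we can select columns giving a maximal minor of valuation $\sum_{\ell\ge p}\varepsilon_\ell(\bk,w_i)$. Iterating \eqref{shift} gives
$$\varepsilon_\ell([r]_zf,u_\sigma)=\varepsilon_\ell([s]_zf,0)+\sum_{s\le i<r}\varepsilon_\ell(f,w_i).$$
Let $\mu^\flat\in\Lambda$ be the maximal minor of $T':X^\flat_{u-p}\to X^\flat_{u+p}$ on the columns selected for all the strings. By \eqref{rec}, its image in $\mathcal O$ has valuation $\sum_{\ell\ge p^2}\varepsilon_\ell(\ba,u)$.

{\em Step 3: undoing the rescaling.} The corresponding minor of $T^p$ on $X$ is $\mu=\varphi^\nu\mu^\flat$, where
$$\nu=\sum_{\text{selected columns}}(|\kappa|+1)-\sum_{\text{rows}}|\kappa|.$$
The blocks with $i\ge s$ contribute $0$ to $\nu$. The square block contributes
$$\sum_{i=1}^s\rk B_{2i-s}-s\cdot\rk B_s.$$
This expression is linear in the character $\sum_w(\rk B_w)t^w=D^1_\bk$. On $[b]_t$ it takes the value $b$ if $s\in\{b+1,b+3,\dots\}$, and $0$ otherwise. So it equals $\varepsilon_1([r]_zD^1_\bk,u_\sigma)$, and \eqref{rec} gives $\nu=\varepsilon_p(\ba,u)$.

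By Lemma \ref{good}(1), $\mu=\gamma\,\Theta(\ba,u)$ with $\gamma\in\Lambda$. Hence $\mu^\flat=\gamma\prod_{\ell\ge p^2}\varphi_\ell^{\varepsilon_\ell(\ba,u)}$. Since $\varphi_\ell\equiv p\pmod\varphi$ for $\ell\ge p^2$, Step 2 shows that $\gamma$ is a unit modulo $\varphi$. So $\gamma$ is a unit.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Let $A=\ZZ[x_1,\dots,x_n]/(x_1^{a_1},\dots,x_n^{a_n})$ have socle degree $e$. Let $1\le d\le e$ and $u=|2d-1-e|$. Then the greatest common divisor of the maximal minors of $\times L:A_{d-1}\to A_d$ is
$$N_d(\ba)=\prod_{p\text{ prime}}\ \prod_{k\ge1}p^{\,\varepsilon_{p^k}(\ba,u)}.$$
\end{theorem}

\begin{proof}
The maps into degrees $d$ and $e+1-d$ are transposes of each other, so we may assume that $u=2d-1-e$. Then the $p$-part of $N_d(\ba)$ is the order of $G(\delta_\ba,u)$ at $v=1$. By Lemma \ref{good}(2), it is enough to prove that {\em every product $X=\delta_\ba$ is good}.

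We use induction on $e$, the case $e=0$ being trivial, and we discard the factors $\delta_1$. If some $a_i\not\equiv1\pmod p$, then $\delta_{a_i}$ is a summand of $\delta_2\delta_{a_i-1}$, and we are done by Lemma \ref{good}(3). So assume that $a_i=pk_i+1$, with $k_i\ge1$, for all $i$. Every product whose $i$th exponent is $k_i$ or $k_i+1$ for each $i$ has socle degree at most $e/p$, and is good by induction.

{\em Step 1: $\delta_pX$ is good.} By Corollary \ref{rules}(3),
$$\delta_p^{n+1}X\cong\delta_p\prod_{i=1}^n\bigl(\delta_{p(k_i+1)}+\delta_{p-1}\delta_{pk_i}\bigr).$$
The lattices $\delta_{p-1}$ and $\delta_p$ are summands of powers of $\delta_2$. So Proposition \ref{frobenius} and Lemma \ref{good}(3) show that $\delta_p^mX$ is good for all $m>n$. By Lemma \ref{standard}(2), $\delta_pX$ is a summand of $\delta_p^mX$ for odd $m$.

{\em Step 2: reduction to a summand $P$.} Let $\Omega_j$ be the operator $\Omega$ of the first $j$ factors of $X$. It commutes with the operators $T$ and $F$ of those factors, so $\Omega_1,\dots,\Omega_n$ are commuting endomorphisms of $X$. By Fitting's lemma, $X=P+Q_1+\dots+Q_n$, where $\Omega_j$ is invertible on $Q_j$, and all the $\Omega_j$ are nilpotent modulo $\mm$ on $P$. By Lemma \ref{casimir}(2), some automorphism of $Q_j$ factors through a sum of products of socle degree $e-2$. Hence $Q_j$ is a summand of that sum, and is good by induction. It remains to treat $P$.

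We claim that
\begin{equation}\label{pure}
P\otimes\Lambda_p\text{ is a sum of lattices $\delta_c$ with $c\equiv\pm1\pmod p$.}
\end{equation}
Let $P_j\subseteq\delta_{a_1}\cdots\delta_{a_j}$ be defined like $P$, so that $P_1=\delta_{a_1}$ and $P_n=P$. The socle degree $e_j$ of the first $j$ factors is divisible by $p$. So the eigenvalue $[i][e_j+1-i]$ of $\Omega_j$ lies in $\mm$ exactly when $i\equiv0,1\pmod p$, that is, when $e_j+1-2i\equiv\pm1\pmod p$. Thus $P_j$ is the summand of $P_{j-1}\delta_{a_j}$ that spans the isotypic components of the $\delta_{c'}$ with $c'\equiv\pm1$.

Now apply Lemma \ref{two} to $\delta_{a_j}\delta_c$, where $c\equiv\pm1$. The indices $i\in I$ are exactly those with $a_j+c-1-2i\equiv\pm1\pmod p$. So the summand spanning these components is $\sum_{i\in I}\delta_{a_j+c-1-2i}$. This proves \eqref{pure} by induction on $j$. (For $p=2$ all these congruences are automatic, and $P=X$.)

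{\em Step 3.} Let $\overline P=P/\varphi P$, and let $w\ge2$ be congruent to $0$ or $2$ modulo $p$. We claim that
\begin{equation}\label{claim}
y\in\overline P_w\text{ and }T^py=0\quad\Longrightarrow\quad y\in T^p\overline P.
\end{equation}
On $X/\varphi X$ the $x_i^p$ are central and $T^p=\sum x_i^p$. So, as a graded $\mathcal O[T^p]$-module,
$$X/\varphi X=\bigoplus_{0\le\rho_i<p}x^\rho\,(B^\rho\otimes\mathcal O).$$
Here $B^\rho$ is the product at $v=1$ whose $i$th exponent is $k_i+1$ if $\rho_i=0$, and $k_i$ otherwise. Its weight $w'$ corresponds to the weight $c_\rho+pw'$ of $X$, where $c_\rho=\sum_{\rho_i>0}(2\rho_i-p)$.

Over the fraction field of $\mathcal O$, call the mean of the weights of a graded Jordan block of $T^p$ its {\em center}. By Corollary \ref{rules}(2), all blocks of the summand indexed by $\rho$ have center $c_\rho$. By \eqref{pure}, the centers of the blocks of $\overline P$ are among those of the $\delta_{kp\pm1}$, and these belong to
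$$C=\{0\}\cup\{2r-p:0<r<p\}.$$
By the Krull--Schmidt theorem for graded $\mathcal O[T^p]$-modules, $\overline P$ is isomorphic to a summand of $\bigoplus_{c_\rho\in C}x^\rho(B^\rho\otimes\mathcal O)$.

Every element of $C$ congruent to $w$ modulo $p$ is smaller than $w$. This is clear if $w\ge p$; otherwise $w=2$, $p$ is odd, and $2\notin C$. Hence the components of $y$ lie in weights $w'\ge1$ of the $B^\rho$. There $H(B^\rho,w')=0$ by Lemma \ref{good}(3), and \eqref{claim} follows.

{\em Step 4: $P$ is good.} Let $u\ge1$ and $w=u+1=2d-e$. Let $\Gamma$ be the largest submodule of finite length of $G=G(P,u)$. On $G$ the operator $\Omega_n$ acts as $[d][e+1-d]$, and it is nilpotent modulo $\mm$. So $G=0$ unless $d\equiv0,1\pmod p$, and we may assume that $w\equiv0,2\pmod p$.

Consider the map induced by $T^{p-1}$,
$$G=P_w/TP_{w-2}\longrightarrow P_{w+2p-2}/T^pP_{w-2}\cong G(\delta_pP,u+p-1).$$
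By Step 1 it kills $\Gamma$. So each element of $\Gamma$ is represented by some $y\in P_w$ with $T^{p-1}y=0$. By \eqref{claim}, $y\in TP+\varphi P$. Thus $\Gamma\subseteq\varphi G$.

The associated primes of $G/\Gamma$ have height one, and $(\varphi)$ is not among them, by \eqref{pure}. So $\varphi$ is injective on $G/\Gamma$. It follows that $\Gamma=\varphi\Gamma$, and $\Gamma=0$ by Nakayama's lemma.
\end{proof}

The theorem also covers the maps that occur in the Strong Lefschetz Property.

\begin{corollary}
For $1\le c\le d\le e$, the greatest common divisor of the maximal minors of $\times L^c:A_{d-c}\to A_d$ is
$$\prod_{p\text{ prime}}\ \prod_{k\ge1}p^{\,\varepsilon_{p^k}((c,a_1,\dots,a_n),\,|2d-c-e|)}.$$
\end{corollary}

\begin{proof}
After transposing we may assume that $u=2d-c-e\ge0$. By Lemma \ref{sequence}, the $p$-part of the cokernel is $G(\delta_c\delta_\ba,u)$ at $v=1$.
\end{proof}

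\begin{example}
Let $\ba=(3,3,5,5)$ and $d=7$, so that $e=12$, $u=1$, and the matrix is not square. We have
$$D^3_\ba=[3]_z^2\bigl([2]_z[2]_t+1\bigr)^2,\qquad D^4_\ba=[3]_z^2\bigl([2]_t+[3]_z\bigr)^2,\qquad D^5_\ba=[3]_z^2[5]_z^2.$$
The only nonzero terms in \eqref{eps}, over all prime powers $\ell$, are $\langle D^3_\ba\rangle_{7,1}=1$, $\langle D^4_\ba\rangle_{9,1}=1$ and $\langle D^5_\ba\rangle_{11,1}=3$. Hence $N_7(\ba)=3\cdot2\cdot5^3=750$.
\end{example}

\begin{remark}
We can write
\begin{equation}\label{near}
D^\ell_a=\sum_{m\ge1,\ |a-\ell m|<\ell}\bigl[\,\ell-|a-\ell m|\,\bigr]_z\,[m]_t.
\end{equation}
A product $\prod[r_i]_z$ with $1\le r_i\le\ell$ contains every $[j]_z$ of the right parity with $\ell\le j\le1+\sum(r_i-1)$. Setting $t=z^\ell$ turns $D^\ell_a$ into $[a]_z$, so the parity required in \eqref{eps} is automatic. Therefore $p\mid N_d(\ba)$ if and only if there are $\ell=p^k$ and positive integers $m_i$, with $|a_i-\ell m_i|<\ell$, such that
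$$\sum_{i=1}^n\bigl(\ell-1-|a_i-\ell m_i|\bigr)\ge u-1+\ell(b+1),$$
where $[b]_t$ is the smallest term of $\prod[m_i]_t$. In the middle degree this is the criterion for the failure of the WLP in \cite{KMRR2}, in different notation.
\end{remark}

\section{The connection with plane partitions and Carlitz matrices}

In this section $n=3$. For a prime power $\ell$, put
$$\tau_\ell(\ba)=\min\bigl(|a_1-\ell m_1|+|a_2-\ell m_2|+|a_3-\ell m_3|\bigr),$$
where $(m_1,m_2,m_3)$ ranges over the triples of positive integers that have odd sum and satisfy the triangle inequalities. Such distances govern the ranks in characteristic $p$, by a theorem of Han that was applied to the WLP in \cite{BK}. We show that they govern the Smith normal form over $\ZZ$ as well.

\begin{theorem}\label{smith}
Let $n=3$, $1\le d\le e$ and $u=|2d-1-e|$. The torsion subgroup of $(A/LA)_d$ is $\bigoplus_{i\ge1}\ZZ/\gamma_i\ZZ$, where
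$$\gamma_i=\prod_{p\text{ prime}}p^{\,\#\{k\ge1\ :\ p^k-\tau_{p^k}(\ba)\ \ge\ u+2i\}}.$$
\end{theorem}

\begin{proof}
We first show that
\begin{equation}\label{three}
\varepsilon_\ell(\ba,u)=\max\Bigl(0,\ \frac{\ell-\tau_\ell(\ba)-u}{2}\Bigr).
\end{equation}
Expand $D^\ell_\ba$ by \eqref{near}. Every $[j]_z$ that occurs has $j\le3\ell-2$, so only $b=1$ and $j=u+2\ell$ contribute to \eqref{eps}. The product $[m_1]_t[m_2]_t[m_3]_t$ contains $[1]_t$ exactly for the triples in the definition of $\tau_\ell$, and then it contains it once.

For such a triple, let $r_i=\ell-|a_i-\ell m_i|$ and $\tau=\sum|a_i-\ell m_i|$. Then $u+2\ell=r_1+r_2+r_3-2h$, where $h=(\ell-\tau-u)/2$ is an integer smaller than each $r_i$. By the Clebsch--Gordan rule, $[u+2\ell]_z$ occurs $\max(h,0)$ times in $[r_1]_z[r_2]_z[r_3]_z$. Two distinct triples of odd sum are at distance at least $2$, so at most one has $\tau<\ell$. This proves \eqref{three}.

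Chen, Guo, Jin and Liu (\cite{CGJL}, Theorem 1.1(iii)) proved that, for $n=3$, moving one degree away from the middle deletes the largest of the nonunit Smith entries of $\times L$ and keeps the others. Such a move replaces $u$ by $u+2$. Thus the $i$th largest entry at $u$ is the order of the torsion at $u+2i-2$ divided by its order at $u+2i$. Theorem \ref{main} and \eqref{three} show that this quotient is $\gamma_i$.
\end{proof}

The {\em Carlitz matrix} of an $a\times b\times c$ box is $\bigl(\binom{a+b}{b+i-j}\bigr)_{1\le i,j\le c}$, and its determinant is $M(a,b,c)$. Let $m_\ell(a,b,c)$ be the multiplicity of $\Phi_\ell(q)$ in MacMahon's generating function. Explicitly, with $1\le i\le a$ and $1\le j\le b$,
$$m_\ell(a,b,c)=\#\{(i,j):\ell\mid c+i+j-1\}-\#\{(i,j):\ell\mid i+j-1\}.$$

\begin{corollary}\label{carlitz}
The cokernel of the Carlitz matrix is $\bigoplus_{i\ge1}\ZZ/\gamma_i\ZZ$, where
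$$\gamma_i=\prod_{p\text{ prime}}p^{\,\#\{k\ge1\ :\ m_{p^k}(a,b,c)\ \ge\ i\}}.$$
\end{corollary}

\begin{proof}
At $v=1$, the Carlitz matrix represents $T^{a+b}$ on the degree $c-1$ part of $\delta_{b+c}\delta_{a+c}$. By Lemma \ref{sequence}, this map presents $G(\delta_\ba,0)$ for $\ba=(a+b,b+c,a+c)$. By Lemma \ref{det}, its determinant over $\Lambda_\ell$ is a unit times $M_v(a,b,c)$. So Proposition \ref{level} gives $\varepsilon_\ell(\ba,0)=m_\ell(a,b,c)$. Now apply \eqref{three} and Theorem \ref{smith}.
\end{proof}

\begin{remark}
Corollary \ref{carlitz} answers Kuperberg's question over $\ZZ$. The conjectures by which he proposed to approach it \cite{Ku} concern normal forms of the $q$-weighted matrices themselves, and we do not prove them here.
\end{remark}

\begin{example}
For $a=b=c=3$, the nonzero multiplicities at prime powers are $m_2=m_5=m_8=1$ and $m_7=2$. The cokernel is $\ZZ/140\ZZ\oplus\ZZ/7\ZZ$, of order $M(3,3,3)=980$.

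For the $50\times50\times50$ box considered in \cite{LZ}, the nonzero multiplicities at powers of $2$ are $m_4=2$, $m_{32}=10$ and $m_{128}=22$. So the $2$-part of the cokernel is
$$(\ZZ/8\ZZ)^2\oplus(\ZZ/4\ZZ)^8\oplus(\ZZ/2\ZZ)^{12}.$$
\end{example}

\end{document}
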